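# Gap ratio in superconducting fullerides: a rigorous bound on the phonon frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit upper bound on $2\Delta/k_BT_c$ is proved in isotropic Eliashberg theory without Coulomb pseudopotential. It holds for any shape of the phonon spectrum, which enters only through $\bar\omega=\langle\Omega^{-2}\rangle^{-1/2}$. The leading term is attained at weak coupling for every shape, so $\bar\omega$, rather than the customary logarithmic average, governs the first departure from the BCS ratio. For Rb$_3$C$_{60}$, a ratio of 4.2 and $T_c=30$ K require $\bar\omega<400$ cm$^{-1}$. In this model the intramolecular couplings deduced from photoemission cannot produce the measured ratio, whatever their overall strength.

---

The energy gap $\Delta$ and the critical temperature $T_c$ are the most accessible energy scales of a superconductor, and their ratio is routinely converted into a phonon frequency. The conversion is especially delicate in the fullerides, whose vibrations extend from a few tens of cm$^{-1}$ to almost 1600 cm$^{-1}$.

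What does a ratio above the BCS value actually prove? Set $\hbar=k_B=1$, $R=2\Delta/T_c$ and $R_0=2\pi e^{-\gamma}=3.528$. Koller *et al.* [1] measured $R=4.2\pm0.2$ in Rb$_3$C$_{60}$. They represented the phonons by one mode, absorbed the Coulomb repulsion into an effective coupling $\lambda$, and inverted the formula [2]

$$R\approx3.53\left[1+12.5\,(T_c/\omega_{\log})^2\ln(\omega_{\log}/2T_c)\right].\tag{1}$$

This gave 210 cm$^{-1}$ and, in turn, $\lambda\approx0.9$. The constants in Eq. (1) are fitted, however, and it carries no error estimate.

Earlier work on the ratio is largely approximate or numerical. Geilikman and Kresin [3] obtained the logarithmic form of the correction, with coefficient 5.3. Cappelluti *et al.* [4] added the isotope effect to the data of Ref. [1] and found $\lambda\approx3$ for model spectra. Kiessling, Altshuler and Yuzbashyan [5] and Rens [6] proved bounds on $T_c$, including $T_c=O(\sqrt{\lambda\langle\Omega^2\rangle})$, and Rens [7] proved uniqueness of the superconducting state at $T>0$. Most recently, Liang and Li [8] found numerically that the standard spectral moments do not fix $R$, and noted that it lacks a comparable global bound.

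In this Letter we supply such a bound. Define $\langle g\rangle=(2/\lambda)\int g(\Omega)\,\alpha^2F(\Omega)\,d\Omega/\Omega$, $\bar\omega=\langle\Omega^{-2}\rangle^{-1/2}$ and $s=\Delta/\bar\omega$, where $\Delta$ is the real-frequency gap edge at $T=0$. *For every spectrum supported in a compact subset of $(0,\infty)$, and every coupling with $s\le1/9$,*

$$\ln\frac{R}{R_0}\le s^2\left(3\ln\frac1s+2\right)+25\left(\frac{T_c}{\bar\omega}\right)^2.\tag{2}$$

*The coefficient 3 is optimal: for every fixed spectral shape, as $\lambda\to0$,*

$$\ln(R/R_0)=s^2\left[3\ln(1/s)+O(1)\right].\tag{3}$$

The proof uses the $T=0$ solution as a trial function in the variational principle for $T_c$ [5,9].

Let $D_\Omega(\omega)=\Omega^2/(\Omega^2+\omega^2)$, and let $L,K=\frac12[D_\Omega(\omega-k)\pm D_\Omega(\omega+k)]$. Both kernels are positive for $\omega,k>0$. We write $x=\omega^2$ and use primes for $d/dx$. Integrals without limits run over $(0,\infty)$. In the angle variable of Ref. [10], the $T=0$ equations on the imaginary axis are

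$$\begin{gathered}\Phi=\lambda\langle\Phi_\Omega\rangle,\qquad Z=1+\lambda\langle Z_\Omega\rangle,\qquad\omega\tan\theta=\delta=\Phi/Z,\\ \Phi_\Omega=\int L\sin\theta(k)\,dk,\qquad\omega Z_\Omega=\int K\cos\theta(k)\,dk.\end{gathered}\tag{4}$$

Put $E=\sqrt{x+\delta^2}$ and $d=\delta(0)$. The physical solution is the usual nodeless, causal one: $\theta$ decreases from $\pi/2$ to 0, and

$$\cos\theta=\frac2\pi\int\frac{\omega N(\epsilon)\,d\epsilon}{\epsilon^2+x},\qquad\sin\theta=\frac2\pi\int\frac{\epsilon P(\epsilon)\,d\epsilon}{\epsilon^2+x},\qquad|P|\le N.\tag{5}$$

Here $N$ is the tunneling density of states and $\Delta$ is its threshold. With $u=\epsilon+\Omega$, it follows that

$$Z_\Omega=\Omega\int\frac{N\,d\epsilon}{u^2+x},\qquad\Phi_\Omega=\Omega\int\frac{uP\,d\epsilon}{u^2+x}.\tag{6}$$

Both $\Phi$ and $Z$ decrease with $\omega$, the former because $\sin\theta$ does.

At temperature $T$, let $h=2\pi T$, $\omega_n=(n+\frac12)h$ and $w_n=h/\omega_n$ for $n\ge0$. Let $Z^T_n=1+\lambda w_n\sum_j\langle K(\omega_n,\omega_j)\rangle$. Then $T_c$ is the lowest temperature at and above which

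$$Q(\xi)=h\sum_n\omega_nZ_n^T\xi_n^2-\lambda h^2\sum_{n,j}\langle L(\omega_n,\omega_j)\rangle\xi_n\xi_j\ge0\quad\text{for all }\xi.\tag{7}$$

We begin with some properties of the $T=0$ solution. Both $\varphi_\Omega=\Phi_\Omega(0)$ and $Z_\Omega(0)=\int D_\Omega\,d\cos\theta\le1$ increase with $\Omega$. Chebyshev's integral inequality therefore gives

$$\lambda\langle\varphi_\Omega/\Omega^2\rangle\le\Phi(0)/\bar\omega^2,\qquad\lambda\langle Z_\Omega(0)/\Omega^2\rangle\le Z(0)/\bar\omega^2.\tag{8}$$

With $a=x/\Omega^2$ and $b=k^2/\Omega^2$,

$$L_c\equiv L-D_\Omega(\omega)D_\Omega(k)=\frac{ab(5+a+b)}{(1+a)(1+b)[(1+a+b)^2-4ab]}\ge0.\tag{9}$$

Thus $\Phi_\Omega\ge\varphi_\Omega D_\Omega$, and $\partial_\omega(\omega Z_\Omega)=\int L\,d\cos\theta\ge Z_\Omega(0)D_\Omega$. Writing $\bar D=D_{\bar\omega}$ and using Jensen's inequality with Eq. (8), we obtain

$$\Phi\ge\Phi(0)\bar D,\qquad\delta\ge d\bar D,\qquad Z_\Omega\ge Z_\Omega(0)\frac{\arctan\sqrt a}{\sqrt a}.\tag{10}$$

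The gap edge is close to $d$. By Eqs. (5) and (6), $\Phi$ and $Z$ are analytic at $x=-\Delta^2$, where $1/E$ has its first singularity. Hence $\Phi=\Delta Z$ there. Expanding the integrands in Eq. (6) turns this condition into

$$\Phi(0)-\Delta^2\Phi'(0)=\Delta Z(0)+\lambda\Delta^3\left\langle\Omega\int\frac{(uN-\Delta P)\,d\epsilon}{u^3(u^2-\Delta^2)}\right\rangle.$$

Equation (10) gives $0\le-\Delta^2\Phi'(0)\le s^2\Phi(0)$. Since $|P|\le N$ and $u-\Delta\ge\Omega$, Eq. (8) places the last term between 0 and $s^2\Delta Z(0)$. Consequently

$$|\ln(d/\Delta)|\le\ln(1+s^2).\tag{11}$$

Now take $d=1$ as the unit, so that $\Phi(0)=Z(0)$, and set

$$t=\Omega^{-2},\quad\sigma=1/\bar\omega<0.1125,\quad X=\ln(1/\sigma),\quad\ell=X+\ln2-\tfrac12>2.37.$$

We have $\sin\theta\ge\bar D/\sqrt{k^2+1}$ and $D_\Omega\bar D\ge D_\nu^2$, where $\nu^{-2}=(t+\sigma^2)/2$. Integrating by parts and using $\operatorname{arcsinh}k\ge\ln2k$ gives

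$$\varphi_\Omega\ge\ln2-\frac12-\frac12\ln\frac{t+\sigma^2}{2},\qquad\frac{Z(0)}\lambda=\langle\varphi_\Omega\rangle\ge\ell.\tag{12}$$

We also need $S=\max\delta$, which is attained because $\delta\to0$ at infinity. At the maximum,

$$Z(0)(S-1)=\Phi-\Phi(0)+S[Z(0)-Z].$$

We estimate the right side using $\sin\theta\le S/k$, Eq. (10), and the elementary relations

$$\int L_c\frac{dk}k=\frac{\frac12\ln(1+a)+\sqrt a\arctan\sqrt a}{1+a},\qquad\int L_c\frac{dk}k+1-\frac{\arctan\sqrt a}{\sqrt a}\le\frac{11}6(1-D_\Omega).$$

The result is $\ell(S-1)\le\langle(11S/6-\varphi_\Omega)_+\rangle$. By Eq. (12) and $\ln y\le y/e$, we have $(2-\varphi_\Omega)_+\le e^4t/8$. Hence

$$\ell(S-1)\le(11S/6-2)_++6.83\sigma^2.$$

If $11S/6>2$, this would force $6.83\sigma^2\ge1/6$, which is false. Therefore

$$S-1\le6.83\sigma^2/\ell<0.037.\tag{13}$$

The two temperatures can now be compared. The kernel $L=\Omega\int e^{-\Omega y}\cos\omega y\cos ky\,dy$ is positive semidefinite on measures. Applying this to the difference between point masses $h\xi_n$ at $\omega_n$ and the measure $\sin\theta\,d\omega$ gives

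$$\lambda h^2\sum_{n,j}\langle L\rangle\xi_n\xi_j\ge2h\sum_n\xi_n\Phi(\omega_n)-\int\Phi\sin\theta\,d\omega.$$

Choose $\xi_n=\delta(\omega_n)/\omega_n$ and put $A=\Phi^2/[Z(0)Z]$, so that $A(0)=1$. For $T\ge T_c$, Eq. (7) then yields

$$J\equiv\sum_nw_nA(\omega_n)-\int\frac{A\,d\omega}E\ \le\ Y\equiv\sum_nw_n\delta(\omega_n)^2\frac{Z_n^T-Z(\omega_n)}{Z(0)}.\tag{14}$$

The left side contains the gap ratio. For a smooth decaying $A$ with $A(0)=1$, two integrations by parts give, as $\eta\to0$,

$$\sum_nw_nA(\omega_n)-\int_\eta^\infty\frac{A\,d\omega}\omega=\ln\frac{2e^\gamma\eta}{\pi T}-\mathcal E+o(1),\qquad\mathcal E=2h^2\int p(\omega/h)A''\,dx.\tag{15}$$

The kernel $p$ is found by inserting a ramp $A\propto(x_0-x)_+$. Let $n$ be the integer nearest to $v$, let $p_0=(v-n)^2/2$, and let $\psi$ be the digamma function. Direct summation and the remainder formula of the midpoint rule give, respectively,

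$$p(v)=\frac{v^2}2\left[\ln v-\frac12-\psi(n+\tfrac12)\right]+\frac{n^2}4=p_0(v)-v^2\int_v^\infty\frac{p_0(k)\,dk}{k^3}.\tag{16}$$

With $m=\ln(2d/R_0T)$, Eq. (15) becomes

$$J=m-\mathcal E-\mathcal F,\qquad\mathcal F=\int\left[\frac1\omega-\frac1{\sqrt{x+d^2}}-A\left(\frac1\omega-\frac1E\right)\right]d\omega.\tag{17}$$

Thus $m\le\mathcal F+\mathcal E+Y$. We bound these three terms for $-0.02\le m\le0.2$, writing $\tau=T/\bar\omega$.

For $\mathcal F$, use $A\ge\bar D^2$ and $\delta\ge\bar D$, and substitute $y=\omega/\bar D$. Since

$$\bar D^2\,\frac{d\omega}\omega=\frac{dy/y}{(1+\sigma^2x)(1+3\sigma^2x)}\ge\frac{dy/y}{1+4\sigma^2y^2},$$

the integral becomes elementary:

$$\mathcal F\le\frac{\operatorname{arccosh}(1/2\sigma)}{\sqrt{1-4\sigma^2}}-X\le\sigma^2(2X-0.82).\tag{18}$$

The last step uses $\operatorname{arccosh}(1/2\sigma)\le X-\sigma^2$ and $(1-4\sigma^2)^{-1/2}\le1+2\sigma^2+6.3\sigma^4$.

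For $\mathcal E$, we first establish two properties of the kernel:

$$-0.022\le p\le p_0,\qquad\int_0^V|p|\,2v\,dv\le0.065V^2.\tag{19}$$

The upper bound on $p$ is visible in Eq. (16). The minimum of $p$ near $n$ is $(n^2-e^{2\psi(n+1/2)})/4$. This exceeds $-0.005$ for $n=0$, and the standard inequality $\psi(n+\frac12)<\ln n+1/(24n^2)$ covers $n\ge1$.

For $V\le\frac12$, direct integration bounds the integral in Eq. (19) by $0.034V^2$. For $v>\frac12$ we use $|p|\le0.022+0.824p_0$. The primitive of $p_0-1/24$ starting at $\frac12$ is bounded by $0.00802$ and has a nonnegative running integral. One integration by parts therefore bounds the total by

$$0.0085+0.0564(V^2-\tfrac14)+0.0133V\le0.065V^2.$$

It follows from Eq. (19) that $\int|p|M\,dx\le0.065\int M\,dx$ for any decreasing $M\ge0$.

To construct a suitable $M$, write $\sin\theta$ as a positive superposition of unit steps on intervals $[0,\kappa]$. With $r=\Omega^2+x-\kappa^2$ and $c=2\Omega\kappa$, one step contributes $\Gamma=(\Omega/2)\operatorname{arccot}(r/c)$ to $\Phi_\Omega$. We have $\Gamma'=-\kappa\Omega^2/(r^2+c^2)$ and $\Gamma\ge\kappa\Omega^2/\sqrt{r^2+c^2}$. Hence both $|\Gamma''|$ and $2\Gamma'^2/\Gamma$ are bounded by the decreasing function

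$$M_\kappa=2\kappa\Omega^2(r_+^2+c^2)^{-3/2}.$$

Its integral over $x$ equals $\kappa/(\Omega^2+\kappa^2)$ for $\kappa\le\Omega$ and is at most $1/(2\Omega)$ otherwise. In both cases it is at most $\Gamma(0)/\Omega^2=\Omega^{-1}\arctan(\kappa/\Omega)$. Superposition, the Cauchy–Schwarz inequality and Eq. (8) now give a decreasing $M$ with

$$|(\Phi^2)''|\le3\Phi M,\qquad\int M\,dx\le Z(0)\sigma^2.$$

Next write $A''=(\Phi^2)''/[Z(0)Z]-B$. The first term is at most $3SM/Z(0)$ in magnitude. By Eq. (6), $\zeta=Z(0)/Z$ is increasing and concave in $x$, so

$$B=-[2(\Phi^2)'\zeta'+\Phi^2\zeta'']/\Phi(0)^2\ge0,\qquad\int B\,dx\le3\zeta'(0)\le\sigma^2.$$

The last inequality follows from Eqs. (8) and (10). Altogether,

$$\mathcal E\le2h^2\sigma^2(0.195S+0.022)\le17.8\tau^2.\tag{20}$$

For $Y$, note that $\cos\theta\ge k/\sqrt{k^2+S^2}$. Thus $Z_n^T-Z(\omega_n)\le\lambda\langle\Theta_n+G_n\rangle$, where

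$$\omega_n\Theta_n=h\sum_jK(\omega_n,\omega_j)-\int K\,dk,\qquad\omega_nG_n=\int K\left(1-\frac k{\sqrt{k^2+S^2}}\right)dk.$$

The first quantity is the thermal part of the normal self-energy. The second is the change caused by a constant gap $S$. Their real-frequency forms are

$$\Theta_n=\frac{\pi\Omega n_B(\Omega)}{\omega_n}+\int\frac{4\Omega^2\epsilon\,n_F(\epsilon)\,d\epsilon}{(\omega_n^2+\Omega^2-\epsilon^2)^2+4\omega_n^2\epsilon^2},\qquad G_n=\int\frac{2\Omega uq\,d\epsilon}{(u^2+\omega_n^2)^2}.$$

Here $n_B$ and $n_F$ are the Bose and Fermi functions, and $q=\epsilon-\operatorname{Re}\sqrt{\epsilon^2-S^2}$ lies between 0 and $S^2/\epsilon$. Both quantities are positive, so Eq. (12) gives

$$Y\le S^2\langle z\rangle/\ell,\qquad z=\sum_nw_n(\Theta_n+G_n).$$

The function $D_u^2/\omega$ is convex in $\omega$. Bounding the $n=0$ term by 2 and the remaining terms by an integral, we find

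$$\sum_nw_nD_u(\omega_n)^2\le g(u)\equiv\tfrac32+\tfrac12\ln(e+u^2/h^2).$$

By Cauchy–Schwarz, the denominator in $\Theta_n$ is at least $(\omega_n^2+\Omega^2)^2/(1+\epsilon^2/4\omega_n^2)$. The Fermi integral is therefore at most $1.175(\pi^2/3)T^2tD_\Omega(\omega_n)^2$. The Bose term contributes $(\pi^2\Omega/4T)\,n_B\le3.51T^2t$ to $z$.

In $G_n$ we use $g(u)\le g(\Omega)+\epsilon/\Omega$. The term $\epsilon/\Omega$ contributes at most $S^2t$ to $z$. The coefficient of $g(\Omega)$ is the value of $G$ at $\omega=0$. With $v=k/\sqrt{k^2+1}$ and $k^{-2}\ge2(1-v)$, it satisfies

$$S^2t\int\frac{k^2D_\Omega\,dk}{(k^2+S^2)^{3/2}}\le S^2t\int_0^1\frac{\Omega^2\,dv}{1+2\Omega^2(1-v)}\le S^2tf,\qquad f\equiv\tfrac12\ln(2+2\Omega^2).$$

Collecting these estimates, with $g=g(\Omega)$,

$$z\le tH(\Omega^2),\qquad H=S^2(fg+1)+T^2(3.51+3.87g).\tag{21}$$

As functions of $\Omega^2$, both $2f$ and $2g$ have second derivative equal to minus the square of the first. Their product exceeds 1, so $fg$ is concave. Then $tH(1/t)$ is concave in $t$, and $\langle z\rangle\le\sigma^2H(\bar\omega^2)$.

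At $\Omega=\bar\omega$, with $h=2e^{\gamma-m}$, we have $f\le\ell+0.16$ and $g\le\ell+0.39$. Hence $(fg+1)/\ell\le\ell+1$. Using $S^4-1\le4.23(S-1)$ and Eq. (13), we arrive at

$$Y\le\sigma^2(X+1.72)+6.5\tau^2.\tag{22}$$

Adding Eqs. (18), (20) and (22) gives

$$m\le\beta(\sigma)+25\tau^2,\qquad\beta(\sigma)=\sigma^2[3\ln(1/\sigma)+1].\tag{23}$$

We may assume $R>R_0$, since otherwise Eq. (2) is trivial. Then $m=\ln(R/R_0)+\ln(d/\Delta)>-0.02$ at $T_c$. At $m=0.2$ the right side of Eq. (23) is below 0.17, so the temperature with $m=0.2$ cannot lie at or above $T_c$. Thus Eq. (23) applies at $T_c$. If $d\le\Delta$, use $\beta(\sigma)\le\beta(s)$ and Eq. (11). If $d>\Delta$, use $\beta(\sigma)-\beta(s)\le\ln(\sigma/s)$. Either case gives Eq. (2), which completes its proof.

An acoustic tail makes $\langle\Omega^{-2}\rangle$ grow logarithmically as the lower cutoff is removed. This can be avoided: Eq. (2) also holds with $\bar\omega^{-2}=\langle t\rangle$ and $t=\min[\Omega^{-2},20/(\Omega\Delta)]$. Only three points need checking.

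First, Eq. (5) gives $1/E\le1/d\le2/\Delta$. Hence $\varphi_\Omega\ge\pi\Delta/10$ for $\Omega\ge\Delta$. The softer modes have total weight at most $s^2$, so $\langle\varphi_\Omega\rangle>\pi\Delta/20$. Moreover, $\varphi_\Omega$ and $d\,Z_\Omega(0)$ are at most $\pi\Omega/2$. Chebyshev's inequality applies to $t_0=\min(\Omega^{-2},400/\Delta^2)$, while $\Omega^{-2}-t_0\le(t-t_0)\Delta/(10\Omega)$. Together these recover Eq. (8). Second, the first inequality in Eq. (12) is trivial for the altered modes. Third, those modes have $z<4<tH(1/t)$, because $\omega_n\Theta_n\le h/2$ and $\omega_nG_n\le S/2$.

We turn to Eq. (3). Fix the spectral shape, take $\bar\omega$ as the unit, and let $\lambda\to0$. Implied constants now depend on the shape. Both $d=O(\lambda)$ and $T_c=O(\sqrt\lambda)$ are small. At $T_c$, the form $Q$ has a positive null vector $\xi$ by the Perron–Frobenius theorem. It defines

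$$\Phi^T(\omega)=\lambda h\sum_j\langle L(\omega,\omega_j)\rangle\xi_j,\qquad\Phi^T(\omega_n)=\omega_nZ_n^T\xi_n.$$

Equation (9) gives $L_c\le5\min(a,1)\min(b,1)L$. Thus $\int L_c\,dk/k$ and $\sum_jw_jL_c$ are $O(\min(x,1/\omega))$. The corresponding integral and sum of $|D_{\Omega_1}-D_{\Omega_2}|$ are $O(1)$ for any two modes. For either $\Psi=\Phi$ or $\Psi=\Phi^T$, it follows that

$$\Psi=\Psi(0)\langle D_\Omega\rangle+O\big(\lambda\min(x,1/\omega)\sup\Psi\big).\tag{24}$$

Taking the supremum shows that $\sup\Psi=O(\Psi(0))$. Also, $Z$ and $Z^T$ are $1+O(\lambda)$, and $Z/Z(0)=1+O(\lambda x)$. For $\omega<1$, therefore, $\delta/d$ and both ratios $\Psi/\Psi(0)$ equal $1-x+O(\lambda x+x^2)$.

Put $\Lambda=\ln(1/d)$. The two gap equations at $\omega=0$ now give $\lambda\Lambda=1+O(\lambda)$ and $\lambda\ln(1/T_c)=1+O(\lambda)$. In particular, $T_c/d$ is bounded above and below.

The symmetry of $L$ implies $h\sum_n\xi_n\Phi(\omega_n)=\int\Phi^T\sin\theta\,d\omega$. Let $A$ now denote $\Phi\Phi^T/Z$, normalized to 1 at zero. Equation (17) then gives the exact relation

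$$m=\mathcal E+\mathcal F+\sum_nw_nA(\omega_n)\frac{Z_n^T-Z(\omega_n)}{Z_n^T}.\tag{25}$$

For $j=1,2$ we have $|\partial_x^jL|=O(L/(1+\omega)^j)$ and $|\partial_x^jZ|=O((1+x)^{-j})$. With Eq. (24), these give $A''=O((1+x)^{-2})$, so $\mathcal E=O(d^2)$.

For $d<\omega<1$, the integrand of $\mathcal F$ is $(2d^2/\omega)[1+O(\lambda+x+d^2/x)]$. The other frequencies contribute $O(d^2)$. Hence $\mathcal F=2d^2\Lambda+O(d^2)$.

Every term of the sum in Eq. (25) is positive, because $\Theta_n\ge0$. For $\omega_n<1$, restrict $\int K(1-\cos\theta)\,dk$ to $d<k<1$. There $K/\omega\ge2k\Omega^{-2}[1-O(x+k^2)]$ and $1-\cos\theta=(d^2/2k^2)[1+O(k^2+d^2/k^2)]$. This yields

$$Z_n^T-Z(\omega_n)\ge\lambda d^2[\Lambda-O(1+\Lambda\omega_n^2)].$$

The sum is therefore at least $\lambda d^2\Lambda^2-O(d^2)=d^2\Lambda-O(d^2)$. Thus $m\ge3d^2\Lambda-O(d^2)$, which with Eqs. (2) and (11) proves Eq. (3).

Two conclusions follow. The first concerns the meaning of the frequency extracted from a gap measurement. Equation (3) can be written as

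$$R/R_0=1+3\pi^2e^{-2\gamma}(T_c/\bar\omega)^2\left[\ln(\bar\omega/T_c)+O(1)\right],\qquad3\pi^2e^{-2\gamma}\approx9.33.$$

At weak coupling, the true correction divided by the one in Eq. (1) tends to about $0.75(\omega_{\log}/\bar\omega)^2$. For two equally coupled modes this factor grows without limit with their frequency ratio. Equation (1) is thus not uniformly valid for broad spectra.

The second conclusion concerns Rb$_3$C$_{60}$. With $T_c=30$ K and $R=4.2$, we have $\Delta=43.8$ cm$^{-1}$. (The 5.2 meV quoted in Ref. [1] must be read as $\Delta$ rather than $2\Delta$; we use the quoted ratio.) For $\bar\omega\ge400$ cm$^{-1}$, the right side of Eq. (2) is below 0.172, while the left side exceeds 0.174. Hence

$$\bar\omega<400\ \text{cm}^{-1}.$$

Throughout the error interval $4.0\le R\le4.4$, the same calculation gives $\bar\omega<470$ cm$^{-1}$.

Koller *et al.* regarded their frequency as consistent with the photoemission analysis of Gunnarsson *et al.* [11]. That work assigns relative couplings 19, 40, 13, 18, 12, 5, 17 and 23 to the $H_g$ modes at 273, 437, 710, 774, 1099, 1250, 1428 and 1575 cm$^{-1}$. These give $\bar\omega>510$ cm$^{-1}$. At $T_c=30$ K, Eq. (2) then excludes every ratio between 3.92 and 5.4. Numerical solutions for intramolecular spectra had indicated ratios near the BCS value [12]. The exclusion here is rigorous and covers every spectrum with $\bar\omega\ge510$ cm$^{-1}$.

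These statements have limits. The bound on $\bar\omega$ is about twice the single-mode estimate of Ref. [1], and it does not determine $\lambda$. It takes the measured ratio as given. It also uses the same effective attractive model, so an explicit Coulomb pseudopotential, vertex corrections and finite bandwidth are not covered. All three may matter in the fullerides [4,12].

In summary, we have replaced the empirical relation between gap ratio and phonon frequency by an inequality that holds for arbitrary spectral shapes and has an optimal leading term. If the ratio in Rb$_3$C$_{60}$ is 4.2, either the pairing spectrum is softer than the photoemission data suggest, or physics beyond this model is required.

---

[1] D. Koller *et al.*, Phys. Rev. Lett. **77**, 4082 (1996); arXiv:cond-mat/9609267.

[2] B. Mitrović, H. G. Zarate and J. P. Carbotte, Phys. Rev. B **29**, 184 (1984); J. P. Carbotte, Rev. Mod. Phys. **62**, 1027 (1990).

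[3] B. T. Geilikman and V. Z. Kresin, Fiz. Tverd. Tela **7**, 3294 (1965); B. T. Geilikman, V. Z. Kresin and N. F. Masharov, J. Low Temp. Phys. **18**, 241 (1975).

[4] E. Cappelluti *et al.*, arXiv:cond-mat/0104457; arXiv:cond-mat/0006398.

[5] M. K.-H. Kiessling, B. L. Altshuler and E. A. Yuzbashyan, J. Stat. Phys. **192**, 94 (2025).

[6] D. Rens, arXiv:2611.20496.

[7] D. Rens, arXiv:2611.21773.

[8] L. Liang and W. Li, arXiv:2612.36524.

[9] G. Bergmann and D. Rainer, Z. Phys. **263**, 59 (1973); P. B. Allen and R. C. Dynes, Phys. Rev. B **12**, 905 (1975).

[10] E. A. Yuzbashyan and B. L. Altshuler, Phys. Rev. B **106**, 014512 (2022).

[11] O. Gunnarsson *et al.*, Phys. Rev. Lett. **74**, 1875 (1995).

[12] O. Gunnarsson, Rev. Mod. Phys. **69**, 575 (1997); arXiv:cond-mat/9611150.
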